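\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\D}{\,\mathrm d}
\newcommand{\step}[1]{\textbf{(#1)}}

\begin{document}

\title{Temporal traces of anisotropic fractional Sobolev spaces with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the existence and the range of the temporal trace on intersections of two weighted fractional Sobolev spaces over an arbitrary Banach couple. If both orders lie in one interval $[k,k+1]$, the weight needs no Muckenhoupt, doubling or monotonicity property. Under a mild condition on the weights at the origin we cover all orders, including the critical ones. A counterexample shows that for general orders and weights the trace space need not be a real interpolation space. The proofs rest on a discretization of the weighted spaces which commutes with interpolation.
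\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In this paper we determine the initial values of the functions in spaces of the form
\begin{equation}\label{E}
\E=\E_0\cap\E_1,\qquad \E_i=W^{s_i}_{p_i}(w_i;X_i)\quad\text{or}\quad \E_i=H^{s_i}_{p_i}(w_i;X_i).
\end{equation}
Here $w_0,w_1$ are weights in the time variable and $(X_0,X_1)$ is a couple of Banach spaces. Besov and Triebel--Lizorkin spaces in time are admitted as well. We ask when the trace $u^{(k)}(0)$ exists, what its range is, and whether it has a linear right-inverse.

An example explains the origin of these questions. If an operator $A$ on $X$ has maximal $L_p$-regularity, one solves
$$u'(t)+Au(t)=f(t),\quad t>0,\qquad u(0)=x,$$
in the class $W^1_p(w;X)\cap L_p(w;D(A))$. For $w(t)=t^\gamma$ with $0\le\gamma<p-1$ the admissible $x$ form the space $(X,D(A))_{1-(1+\gamma)/p,p}$, so that the weight regulates the initial regularity, see \cite{PS04}. Fractional orders appear as soon as boundary data are present. The Neumann data of the heat equation, for instance, belong to
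$$W_p^{1/2-1/2p}\big(w;L_p(\partial\Omega)\big)\cap L_p\big(w;W_p^{1-1/p}(\partial\Omega)\big),$$
and the compatibility condition at $t=0$ is a statement about the trace of this space.

Meyries $\&$ Schnaubelt treated \eqref{E} in Theorem~4.2 of \cite{MS12} for the above power weights, with $p_0=p_1=p$ and Sobolev type spaces $X_i$ taking values in a UMD space. Under the condition $s_1<k+(1+\gamma)/p<s_0<s_1+2$ they embedded $\E$ into $BU\!C^k$ with values in a Besov space. Meyries $\&$ Veraar \cite{MV14} passed to the Triebel--Lizorkin scale and to couples generated by a positive operator. They proved surjectivity for $-1<\gamma<p-1$ and left it open for $\gamma\ge p-1$. Agresti, Lindemulder $\&$ Veraar \cite{ALV23} obtained the boundedness of the trace for arbitrary couples and two different power weights and exponents, pointing out that their target space is not always optimal. Choi, Lee, Seo $\&$ Woo \cite{CLSW} proved trace and extension theorems for $A_p$ weights. They consider the first derivative and, under an index condition, nonlocal derivatives of order below one. These results thus need power or Muckenhoupt weights, and they stay away from the critical orders.

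Our main Theorem~\ref{main} removes both restrictions. To describe it, let $p_0=p_1=p$ and $w_0=w_1=w$, and put
$$\sigma=w^{1-p'},\qquad w(a,b)=\int_a^b w\D t,\qquad \delta(t)=w(0,t)^{1/p}\,\sigma(0,t)^{1/p'}.$$
Let $k\le s_1<s_0\le k+1$. We only assume that $w$ and $\sigma$ are locally integrable up to $t=0$; for $\sigma$ this is necessary for a trace. Then $u^{(k)}(0)$ exists on $\E$ if and only if
\begin{equation}\label{crit}
\int_0^1\delta(t)^{(s_0-k-1)p'}\sigma(t)\D t<\infty ,
\end{equation}
and its range consists precisely of the sums $\sum_jx_j$ with
$$\sum_{j\ge0}w(0,t_j)\Big(\delta(t_j)^{(k-s_0)p}|x_j|_{X_0}^p+\delta(t_j)^{(k-s_1)p}|x_j|_{X_1}^p\Big)<\infty .$$
Here $t_{j+1}$ is the largest point at which both $w(0,\cdot)$ and $\sigma(0,\cdot)$ are at most half their values at $t_j$. For an $A_p$ weight $\delta(t)$ is comparable to $t$, but in general it can be much larger. If the weights satisfy the mild condition \eqref{reg} at the origin, we obtain an analogous description for all orders and for two different weights and exponents. This covers all $A_p$ weights and all powers $t^\gamma$ with $\gamma>-1$. In the Besov and Triebel--Lizorkin scales we allow for $A_\infty$ weights and all real orders.

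One would like to have a single theorem for all weights and all orders. Theorem~\ref{counter} shows that it cannot be formulated in terms of real interpolation. For each $s\in(0,1)$ we construct a weight for which the trace norm of $W^2_p(w;X_0)\cap W^s_p(w;X_1)$ is not determined by the $K$-functional.

Section~\ref{sec:means} treats the spaces of sums $\sum_jx_j$ and describes them by the $K$-functional. In Section~\ref{sec:disc} we construct operators between the function spaces and weighted sequence spaces. The essential point is that the same operators work for consecutive integer orders, so that interpolation yields the fractional ones. Section~\ref{sec:trace} contains the trace theorem and its consequences, among them linear right-inverses for $p_0=p_1$ and the complete list of trace spaces for power weights. The final section gives the counterexample just mentioned, and shows that a linear right-inverse may fail to exist if $p_0\neq p_1$.

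Several ingredients are classical. The spaces in Section~\ref{sec:means} are one-sided versions of the spaces of means of Lions $\&$ Peetre \cite{LP64}, see \cite{Ov14} for general weights. Discretization along sparse sequences is taken from Janson \cite{Ja81} and Brudnyi $\&$ Krugljak \cite{BK91}. The use of disjoint intervals to eliminate the parameter $q$ of $F^s_{p,q}$ goes back to Frazier $\&$ Jawerth \cite{FJ90}. Kalyabin \cite{Ka78} studied Lions' trace method with arbitrary weight functions, see also \cite{CK17}, and we claim no novelty for the case $(s_0,s_1)=(1,0)$. Related results on boundary traces of scalar weighted Sobolev spaces are contained in \cite{Ty14} and \cite{HWWX}. We do not consider the homogeneous spaces and the general memory kernels which also occur in \cite{ALV23} and \cite{CLSW}.

\medskip
We now fix our conventions. Throughout, $J=(0,T)$ with $1<T\le\infty$, which is no restriction after a dilation. We let $1<p<\infty$, $1/p+1/p'=1$ and $k\in\N_0$. A \emph{weight} is a measurable $w:J\to(0,\infty)$ such that $w(0,t)<\infty$ for $t\in J$ and $\sigma=w^{1-p'}\in L_{1,\mathrm{loc}}(J)$. For any Banach space $X$ and $m\in\N_0$, the space $W^m_p(w;X)=H^m_p(w;X)$ consists of the $u$ with $u,\dots,u^{(m)}\in L_p(w;X):=L_p(J,w\D t;X)$. Following \cite{MS12}, for $0<\theta<1$ we set
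$$W^{m+\theta}_p(w;X)=\big(W^m_p(w;X),W^{m+1}_p(w;X)\big)_{\theta,p},\quad H^{m+\theta}_p(w;X)=\big[W^m_p(w;X),W^{m+1}_p(w;X)\big]_{\theta}.$$
For a positive sequence $a=(a_j)_{j\ge0}$ we norm $\ell_r(a;X)$ by $|(a_j|x_j|_X)_j|_{\ell_r}$. Both of the above interpolation functors commute with $\ell_p$-sums, see Theorem~1.18.1 of \cite{Tr78}. In particular,
\begin{equation}\label{interp}
\big(\ell_p(a;X),\ell_p(b;X)\big)_{\theta,p}=\big[\ell_p(a;X),\ell_p(b;X)\big]_\theta=\ell_p(a^{1-\theta}b^\theta;X).
\end{equation}
By Young's inequality we mean the boundedness of the matrix $(2^{-\eps|i-j|})$ on $\ell_r$ for $\eps>0$ and $1\le r\le\infty$. The symbols $\lesssim$ and $\sim$ denote one- and two-sided estimates up to constants.

\section{Basic properties of the spaces of means}\label{sec:means}

Let $(X_0,X_1)$ be a Banach couple with $Y:=X_0\cap X_1\ne\{0\}$, where $Y$ carries the maximum norm. Given positive sequences $a^0,a^1$ and $r_0,r_1\in[1,\infty]$, we put
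$$\LL=\ell_{r_0}(a^0;X_0)\cap\ell_{r_1}(a^1;X_1).$$
The existence of traces will be governed by the condition
\begin{equation}\label{C}
\N_0=Z_0\cup Z_1\quad\text{for some sets $Z_i$ with }\ (1/a^i_j)_{j\in Z_i}\in\ell_{r_i'},\quad i=0,1.
\end{equation}

\begin{lem}\label{sum}
If \eqref{C} holds, then $\sum_j|x_j|_{X_0+X_1}\lesssim|(x_j)|_{\LL}$. Otherwise $\sum_j\eta_j$ is unbounded on the finitely supported scalar sequences $\eta$ in the unit ball of $\ell_{r_0}(a^0)\cap\ell_{r_1}(a^1)$.
\end{lem}

\begin{proof}
The first assertion is H\"older's inequality on $Z_0$ and $Z_1$. If the sums in the second one are bounded, the Hahn--Banach theorem extends $\eta\mapsto\sum_j\eta_j$ from the diagonal to $\ell_{r_0}(a^0)\times\ell_{r_1}(a^1)$. Testing with finitely supported sequences, we obtain $1=\beta^0_j+\beta^1_j$ with $\beta^i/a^i\in\ell_{r_i'}$. Then \eqref{C} holds with $Z_i=\{j:|\beta^i_j|\ge1/2\}$.
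\end{proof}

Under condition \eqref{C} we define $\Sigma(x_j)=\sum_jx_j$ and
$$\T=\Sigma(\LL),\qquad |x|_\T=\inf\{|(x_j)|_\LL:\Sigma(x_j)=x\}.$$
To describe this space intrinsically, we use the functional
$$K(t,x)=\inf\{|x-z|_{X_0}+t|z|_Y:z\in Y\},\qquad x\in X_0,\quad 0<t\le1.$$
We call the couple \emph{quasi-linearizable} if there are linear maps $P(t):X_0\to Y$ such that $z=P(t)x$ attains this infimum up to a uniform constant. If $X_1=D(A)$ for an operator $A$ on $X_0$ with $\sup_{0<t\le1}\|(1+tA)^{-1}\|<\infty$, one can take $P(t)=(1+tA)^{-1}$.

Let $r_0=r_1=p$ and $a^1_j\le a^0_j$ for all $j$. (Multiplying $a^1$ by a constant does not change $\T$.) Then \eqref{C} means that $1/a^0\in\ell_{p'}$, which we now assume. If also $1/a^1\in\ell_{p'}$, we clearly have $\T=Y$, and $x\mapsto(x,0,0,\dots)$ is a right-inverse of $\Sigma$. Otherwise we set
$$c_j(t)=\min\{1/a^0_j,\;t/a^1_j\},\qquad \psi(t)=|(c_j(t))_j|_{\ell_{p'}}.$$
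This function is continuous. As $t\downarrow0$, $\psi(t)$ decreases to $0$ and $\psi(t)/t$ increases to $\infty$. Let $\tau_0=1$ and let $\tau_{n+1}$ be the largest $t$ with
\begin{equation}\label{tau}
\psi(t)\le\tfrac12\,\psi(\tau_n)\qquad\text{and}\qquad \psi(t)/t\ge2\,\psi(\tau_n)/\tau_n .
\end{equation}
For $t=\tau_{n+1}$ at least one of these is an equality, and $\tau_{n+1}\le\tau_n/4$. The next result is a version of Janson's equivalence theorem \cite{Ja81}. We include a proof since we need the linearity assertion.

\begin{prop}\label{Knorm}
In this situation $\T$ consists of the $x\in X_0$ for which the right-hand side of
$$|x|_\T^p\sim\sum_{n\ge0}\Big(\frac{K(\tau_n,x)}{\psi(\tau_n)}\Big)^p$$
is finite. If the couple is quasi-linearizable, then $\Sigma:\LL\to\T$ has a bounded linear right-inverse.
\end{prop}

\begin{proof}
\step{I} Since $a^1\le a^0$, we may replace $X_1$ by $Y$ in $\LL$. Put $\Gamma_{nj}=c_j(\tau_n)/\psi(\tau_n)$, so that $\sum_j\Gamma_{nj}^{p'}=1$. The sets $N_l=\{j:\tau_{l+1}<a^1_j/a^0_j\le\tau_l\}$ form a partition of $\N_0$. For $j\in N_l$ we have $c_j(\tau_n)=c_j(\tau_l)$ if $n\le l$, and $c_j(\tau_n)/\tau_n=c_j(\tau_{l+1})/\tau_{l+1}$ if $n>l$. Hence \eqref{tau} yields
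\begin{equation}\label{Gamma}
|(\Gamma_{nj})_{j\in N_l}|_{\ell_{p'}}\le2^{1-|n-l|}.
\end{equation}
Let $x=\Sigma(x_j)$ and $\zeta_j=a^0_j|x_j|_{X_0}+a^1_j|x_j|_Y$. Then $K(\tau_n,x)/\psi(\tau_n)\le\sum_j\Gamma_{nj}\zeta_j$. H\"older's inequality on $N_l$, \eqref{Gamma} and Young's inequality give the estimate `$\gtrsim$'.

\step{II} Conversely, suppose that $\eta_n=K(\tau_n,x)/\psi(\tau_n)$ belongs to $\ell_p$. Choose $z_n\in Y$ with $|x-z_n|_{X_0}+\tau_n|z_n|_Y\lesssim K(\tau_n,x)$. Then $z_n\to x$ in $X_0$, and $d_n=z_{n+1}-z_n$ satisfies
$$|d_n|_{X_0}\lesssim(\eta_n+\eta_{n+1})\psi(\tau_n),\qquad |d_n|_Y\lesssim(\eta_n+\eta_{n+1})\psi(\tau_{n+1})/\tau_{n+1}.$$
Put $m(n)=n+1$ if $\psi(\tau_{n+1})=\psi(\tau_n)/2$, and $m(n)=n$ otherwise. Let $v_m$ be the sum of the at most two $d_n$ with $m(n)=m$, and add $z_0$ to $v_0$. Because of the equality in \eqref{tau} we obtain
$$x=\sum_mv_m,\qquad |v_m|_{X_0}+\tau_m|v_m|_Y\le\zeta_m\psi(\tau_m),\qquad|\zeta|_{\ell_p}\lesssim|\eta|_{\ell_p},$$
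where the series converges absolutely in $X_0$. Set $x_j=\sum_m\Gamma_{mj}^{p'}v_m$. Then $\sum_jx_j=x$. From $a^0_jc_j(t)\le1$ and $a^1_jc_j(t)\le t$ we infer
$$a^0_j|x_j|_{X_0}+a^1_j|x_j|_Y\le\sum_m\Gamma_{mj}^{p'-1}\zeta_m .$$
By \eqref{Gamma}, the $\ell_p(N_l)$-norm of the right-hand side is at most $\sum_m2^{(1-|m-l|)(p'-1)}\zeta_m$. Young's inequality now gives `$\lesssim$'. If $z_n=P(\tau_n)x$, then $(x_j)$ depends linearly on $x$.
\end{proof}

For geometric sequences we can also allow different exponents. The last space below is the limiting interpolation space studied in \cite{CFKU}.

\begin{prop}\label{geom}
Let $a^i_j=2^{j\xi_i}$ with $\xi_0\ge\xi_1$, and let $1<r_0,r_1<\infty$. Then \eqref{C} holds if and only if $\xi_0>0$. In this case the following is true.
\begin{itemize}
\item[\textbf{a)}] If $\xi_1>0$, then $\T=Y$.
\item[\textbf{b)}] If $\xi_1<0$, then $\T=X_0\cap(X_0,X_1)_{\theta,r}$, where $\theta=\frac{\xi_0}{\xi_0-\xi_1}$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$.
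\item[\textbf{c)}] If $\xi_1=0$, then $\T$ is the subspace of $X_0$ given by the norm
$$|x|_\T\sim\Big(\int_0^1\Big(\frac{K(t,x)}{t(1-\log t)}\Big)^{r_1}\frac{\mathrm dt}t\Big)^{1/r_1}.$$
\end{itemize}
\end{prop}

\begin{proof}
The first assertion and a) are clear. If $\xi_0>\xi_1$, we can again replace $X_1$ by $Y$ in $\LL$.

\step{I} Let $\xi_1<0$. For sums over $j\in\Z$ one obtains the space $(X_0,Y)_{\theta,r}$, see Chapter~II of \cite{LP64} and Theorem~3.12.1 of \cite{BL76}. The terms with $j<0$ are absolutely summable in $Y$ and can be added to $x_0$. Thus $\T=(X_0,Y)_{\theta,r}$. Part b) follows since $K(t,x)\sim K(t,x;X_0,X_1)+t|x|_{X_0}$ for $t\le1$.

\step{II} Let $\xi_1=0$, and write $\T(\xi_0,r_0)$ for $\T$. Passing to the sequence $x_{2j}+x_{2j+1}$, we see that $\T(\xi_0,r_0)\hra\T(2\xi_0,r_0)$, and the latter space embeds into $\T(\xi_0,\tilde r)$ for every $\tilde r$. So we may assume that $r_0=r_1=p$. Then $\psi(t)\sim t\Lambda(t)^{1/p'}$ with $\Lambda(t)=1-\log t$, and Proposition~\ref{Knorm} yields
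$$|x|_\T^p\sim\sum_n g(\tau_n)^p\Lambda(\tau_n)^{1-p},\qquad g(t)=K(t,x)/t .$$
By \eqref{tau} there is an $m$ with $\Lambda(\tau_{n+m})\ge2\Lambda(\tau_n)$ for all $n$. We also have $\Lambda(\tau_{n+1})\lesssim\Lambda(\tau_n)$. This is clear if the second relation in \eqref{tau} is an equality. If the first one is, then $y=\tau_n/\tau_{n+1}$ satisfies $y\lesssim(1+\log y)^{1/p'}$ and is thus bounded. Finally, $g$ is nonincreasing and $\int_0^\tau\Lambda^{-p}\D t/t=\Lambda(\tau)^{1-p}/(p-1)$. Consequently,
$$\int_{\tau_{n+1}}^{\tau_n}\frac{g^p}{\Lambda^p}\frac{\mathrm dt}t\lesssim g(\tau_{n+1})^p\Lambda(\tau_{n+1})^{1-p},\qquad g(\tau_n)^p\Lambda(\tau_n)^{1-p}\lesssim\int_{\tau_{n+m}}^{\tau_n}\frac{g^p}{\Lambda^p}\frac{\mathrm dt}t .$$
Summation over $n$ gives c).
\end{proof}

\section{Discretization of the weighted spaces}\label{sec:disc}

For a space $\A$ of $X$-valued functions we look for bounded operators
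\begin{equation}\label{RS}
R:\A\to\ell_r(a;X),\qquad S:\ell_r(a;X)\to\A,
\end{equation}
which turn the trace into the summation map $\Sigma$. They will be given by scalar formulas not involving the order of $\A$.

We begin with an arbitrary weight satisfying $\sigma(0,1)<\infty$. Let $t_0=1$ and let $t_{j+1}$ be the largest $t$ with $w(0,t)\le\frac12w(0,t_j)$ and $\sigma(0,t)\le\frac12\sigma(0,t_j)$. Then $t_j\downarrow0$. We write
$$\mu_j=w(0,t_j),\qquad\nu_j=\sigma(0,t_j),\qquad I_j=(t_{j+1},t_j).$$
Put $n(j)=j$ if $\mu_{j+1}=\mu_j/2$. Otherwise we have $\nu_{j+1}=\nu_j/2$, and we put $n(j)=j+1$. The map $n$ is nondecreasing and at most two-to-one, and in both cases
\begin{equation}\label{nj}
\mu_{n(j)}\le2\mu_{j+1},\qquad\nu_j\le2\nu_{n(j)} .
\end{equation}
This shift of the index allows us to use one sequence of cut-off functions for both $L_p(w)$ and $W^1_p(w)$, although no doubling property is available. We define
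$$M_tv=\frac1{w(0,t)}\int_0^tvw\D\tau,\qquad \phi_j(t)=\frac1{\nu_j-\nu_{j+1}}\int_{I_j\cap(t,\infty)}\sigma\D\tau,\qquad \mathcal Iv(t)=-\int_t^Tv\D\tau,$$
where $\mathcal I$ is only applied to functions vanishing for $t\ge1$. Our first pair of operators is
\begin{equation}\label{RSA}
(Ru)_n=\sum_{j:\,n(j)=n}(M_{t_{j+1}}-M_{t_j})u^{(k)},\qquad Sx=\mathcal I^k\sum_jx_j\phi_j,
\end{equation}
with the additional summand $M_1u^{(k)}$ in $(Ru)_0$. The series for $S$ is locally finite in $J$. The partial sum $\sum_{n\le l}(Ru)_n$ equals $M_{t_l}u^{(k)}$ or $M_{t_{l+1}}u^{(k)}$.

\begin{lem}\label{arb}
Let $\sigma(0,1)<\infty$ and $k\le s\le k+1$, and let $\A$ be $W^s_p(w;X)$ or $H^s_p(w;X)$. Then the operators \eqref{RSA} satisfy \eqref{RS} with
$$r=p,\qquad a_j=w(0,t_j)^{1/p}\,\delta(t_j)^{k-s}.$$
Moreover, $a_{n(j)}|(M_t-M_{t_j})u^{(k)}|_X\lesssim|u|_\A$ for $t_{j+1}\le t\le t_j$.
\end{lem}

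\begin{proof}
By \eqref{interp} it suffices to treat $s=k$ and $s=k+1$, where $a_j=\mu_j^{1/p}$ and $a_j=\nu_j^{-1/p'}$, respectively. H\"older's inequality gives $|\mathcal Iv|_{L_p(w;X)}\le\delta(1)|v|_{L_p(w;X)}$, so that we may assume $k=0$. We write $|v|_i$ for the norm of $L_p(I_i,w\D t;X)$.

\step{I} Let $t_{j+1}\le t\le t_j$. H\"older's inequality on each $I_i$ and the geometric decay of $\mu_i$ and $\nu_i$ yield
\begin{align*}
\mu_{j+1}^{1/p}|M_tu|_X&\le2\sum_{i\ge j}2^{(j-i)/p'}|u|_i,\\
\nu_j^{-1/p'}|M_tu-M_{t_j}u|_X&\le\nu_j^{-1/p'}\int_0^{t_j}|u'|_X\D\tau\le\sum_{i\ge j}2^{(j-i)/p'}|u'|_i .
\end{align*}
In view of \eqref{nj}, the quantity $a_{n(j)}|(M_t-M_{t_j})u|_X$ is bounded by a multiple of the first sum if $s=0$, and of the second one if $s=1$. This proves the last assertion. Taking $t=t_{j+1}$ and using Young's inequality, we see that $R$ is bounded; the summand $M_1u$ is controlled by $|u|_{L_p(w;X)}$.

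\step{II} Let $v=Sx$. On $I_i$ we have $|v|_X\le\sum_{j\le i}|x_j|_X$ and $v'=-x_i\sigma/(\nu_i-\nu_{i+1})$. Since $\sigma^pw=\sigma$, it follows that
$$|v|_i\le\sum_{j\le i}2^{(j-i)/p}\mu_j^{1/p}|x_j|_X,\qquad |v'|_i\le2\nu_i^{-1/p'}|x_i|_X .$$
Young's inequality and $\mu_j^{1/p}\le\delta(1)\nu_j^{-1/p'}$ give the boundedness of $S$.
\end{proof}

To reach all orders we call a weight \emph{regular} (for the exponent $p$) if
\begin{equation}\label{reg}
w(0,t)^{1/p}\,\sigma(t/4,t)^{1/p'}\lesssim t,\qquad0<t\le1 .
\end{equation}
This holds for every $A_p$ weight and for $t^\gamma$ with $\gamma>-1$. It does not restrict the oscillation of $w$ on intervals which are short compared with their distance to $0$.

Fix a large integer $N\ge k$. Choose $\kappa\in C_c^\infty(\frac38,\frac12)$ with integral one and vanishing moments of the orders $1,\dots,N$. Choose $\phi\in C_c^\infty(-1,\frac34)$ with $\phi(t)=t^k/k!$ on $[0,\frac12]$ and vanishing moments of the orders $0,\dots,N$. The latter is achieved by a correction supported in $(-1,0)$. For distributions $v$ we put $m_jv=\int\kappa(t)v(2^{-j}t)\D t$ and $m_{-1}=0$. Our second pair of operators is
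\begin{equation}\label{RSB}
(Ru)_j=(m_j-m_{j-1})u^{(k)},\qquad Sx=\sum_j2^{-jk}\phi(2^j\cdot)\,x_j .
\end{equation}
The choice of the supports and the moments of $\kappa$ imply that, for $0\le l\le N$,
\begin{equation}\label{jet}
m_i(Sx)^{(l)}=\sum_{j\le i}x_j\quad\text{if }l=k,\qquad m_i(Sx)^{(l)}=0\quad\text{if }l\ne k.
\end{equation}
For $j\ge1$ we can write
\begin{equation}\label{theta}
(Ru)_j=2^{jk}\int\vartheta(t)u(2^{-j}t)\D t,\qquad\vartheta=(-1)^k\big(\kappa-\tfrac12\kappa(\cdot/2)\big)^{(k)}\in C_c^\infty(\tfrac38,1),
\end{equation}
and the moments of $\vartheta$ vanish up to order $N$. For $j=0$ one replaces $\vartheta$ by $(-1)^k\kappa^{(k)}$.

\begin{lem}\label{regular}
Let $w$ be regular and $0\le s\le N$, and let $\A$ be $W^s_p(w;X)$ or $H^s_p(w;X)$. Then the operators \eqref{RSB} satisfy \eqref{RS} with $r=p$ and
\begin{equation}\label{aj}
a_j=2^{j(s-k)}\,w(0,2^{-j})^{1/p}.
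\end{equation}
\end{lem}

\begin{proof}
By \eqref{interp} we may assume that $s$ is an integer. Write now $\mu_j=w(0,2^{-j})$. For $j\ge1$ we have $\vartheta=\Theta^{(s)}$ with $\Theta\in C_c^\infty(\frac38,1)$. Integration by parts in \eqref{theta}, H\"older's inequality and \eqref{reg} yield
$$|(Ru)_j|_X\lesssim2^{j(k-s+1)}\int_{2^{-j-2}}^{2^{-j}}|u^{(s)}|_X\D t\lesssim a_j^{-1}\Big(\int_{2^{-j-2}}^{2^{-j}}|u^{(s)}|_X^p\,w\D t\Big)^{1/p}.$$
The entry $(Ru)_0$ is controlled by $|u|_{L_p(w;X)}$. Hence $R$ is bounded.

Combining $t/2\le w(t/2,t)^{1/p}\sigma(t/4,t)^{1/p'}$ with \eqref{reg}, we get $w(0,t)\lesssim w(t/2,t)$. Thus $\mu_i\le2^{-\eps(i-j)}\mu_j$ for $i\ge j$ and some $\eps>0$. On $(2^{-i-1},2^{-i})$ all derivatives of $Sx$ up to order $s$ are bounded by $C\sum_{j\le i}2^{j(s-k)}|x_j|_X$. Their weighted $L_p$-norms on this interval are therefore at most $C\sum_{j\le i}2^{-\eps(i-j)/p}a_j|x_j|_X$, and Young's inequality finishes the proof.
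\end{proof}

We turn to the Fourier analytic scales. Let $\Delta_iu=\varphi_i*u$, $i\ge0$, be the usual inhomogeneous Littlewood--Paley decomposition on $\R$, with even kernels. For $w\in A_\infty(\R)$, $s\in\R$ and $q\in[1,\infty]$, the spaces $F^s_{p,q}(w;X)$ and $B^s_{p,q}(w;X)$ are defined on $\R$ by the norms of $(2^{is}\Delta_iu)_i$ in $L_p(\R,w\D t;\ell_q(X))$ and $\ell_q(L_p(\R,w\D t;X))$, and on $J$ by restriction, see \cite{MV14}.

\begin{lem}\label{FB}
Let $w\in A_\infty(\R)$, $s\in\R$ and $q\in[1,\infty]$, and let $N$ be sufficiently large. Then the operators \eqref{RSB} satisfy \eqref{RS} with the sequence \eqref{aj}, where $r=p$ if $\A=F^s_{p,q}(w;X)$ and $r=q$ if $\A=B^s_{p,q}(w;X)$.
\end{lem}

\begin{proof}
Since $Ru$ only depends on the restriction of $u$ to $(0,1)$, we can work on $\R$.

\step{I} We collect three standard facts. First, $w$ is doubling and reverse doubling, see Chapter~V of \cite{St93}. So the numbers $\mu_j=w(-2^{-j},2^{-j})$, $j\in\Z$, are comparable to $w(0,2^{-j})$ and to $w(2^{-j-1},2^{-j})$, and $2^{dl}\lesssim\mu_{j-l}/\mu_j\lesssim2^{Dl}$ for $l\ge0$ with some $0<d<D$. Fix $\rho>D/p$ with $w\in A_{p\rho}$, and let $N\ge\rho+|s|+1$.

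Second, Peetre's inequality (Theorem~1.3.1 of \cite{Tr83}, applied after composing with functionals on $X$) states that
$$\Delta_i^*u(t):=\sup_y\frac{|\Delta_iu(y)|_X}{(1+2^i|t-y|)^\rho}\lesssim\big(\mathcal M|\Delta_iu|_X^{1/\rho}\big)^\rho(t),$$
where the Hardy--Littlewood operator $\mathcal M$ is bounded on $L_{p\rho}(\R,w\D t)$. It follows that
\begin{equation}\label{peetre}
|\Delta_i^*u|_{L_p(w)}\lesssim|\Delta_iu|_{L_p(w;X)},\qquad\big|\sup\nolimits_i2^{is}\Delta_i^*u\big|_{L_p(w)}\lesssim|u|_{F^s_{p,\infty}(w;X)}.
\end{equation}

Third, let $\zeta\in C_c^\infty(\R)$ have vanishing moments up to order $N$ and put $\zeta_j=2^j\zeta(2^j\cdot)$. Taylor's formula gives
\begin{equation}\label{orth}
|\varphi_i*\zeta_j(t)|\lesssim2^{-N|i-j|}\,2^{\min\{i,j\}}\big(1+2^{\min\{i,j\}}|t|\big)^{-\rho-2},\qquad i,j\ge0,
\end{equation}
cf.\ Appendix~B of \cite{FJ90}. For $j=0$ no moments of $\zeta$ are needed.

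\step{II} In \eqref{theta} we insert $u=\sum_i(\varphi_{i-1}+\varphi_i+\varphi_{i+1})*\Delta_iu$, where $\varphi_{-1}=0$. For $|t|\le2^{-j}$ we have $|\Delta_iu(y)|_X\lesssim2^{\rho|i-j|}(1+2^{\min\{i,j\}}|y|)^\rho\Delta_i^*u(t)$. So \eqref{orth} implies
$$2^{j(s-k)}|(Ru)_j|_X\lesssim\sum_i2^{-|i-j|}2^{is}\Delta_i^*u(t),\qquad|t|\le2^{-j}.$$
We take the weighted $L_p$-norm over $(2^{-j-1},2^{-j})$. In the Besov case the bound for $R$ follows from \eqref{peetre} and Young's inequality. In the other case we estimate the right-hand side by $3\sup_i2^{is}\Delta_i^*u(t)$ and use \eqref{peetre} together with the disjointness of these intervals.

\step{III} The series for $Sx$ converges in $\mathcal S'(\R;X)$, because of the moments of $\phi$ and the bound $2^{-jk}|x_j|_X\lesssim2^{j(|s|+D/p)}$. Put $b_j=2^{j(s-k)}|x_j|_X$ and $g_j(t)=(1+2^j|t|)^{-\rho}$. From \eqref{orth} we obtain
$$2^{is}|\Delta_iSx|_X\lesssim\sum_j2^{-|i-j|}b_jg_j .$$
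On the set $\{2^{-l-1}<|t|\le2^{-l}\}$, $l\in\Z$, the weighted $L_p$-norm of $g_j$ is at most a multiple of $\min\{1,2^{\rho(l-j)}\}\mu_l^{1/p}\lesssim2^{-\eps|l-j|}\mu_j^{1/p}$. Therefore
$$|g_j|_{L_p(w)}\lesssim\mu_j^{1/p},\qquad\Big|\sum_jb_jg_j\Big|_{L_p(w)}\lesssim|(\mu_j^{1/p}b_j)_j|_{\ell_p}.$$
The first estimate and Young's inequality settle the Besov case. The second one bounds $Sx$ in $F^s_{p,1}(w;X)\hra F^s_{p,q}(w;X)$.
\end{proof}

For $w\in A_p$ the Bessel potential space defined by the Fourier transform lies between $F^s_{p,1}(w;X)$ and $F^s_{p,\infty}(w;X)$, see Section~2.2 of \cite{MV14}. Lemma~\ref{FB} and all that follows thus apply to this space too.

\section{The temporal trace}\label{sec:trace}

We consider $\E=\E_0\cap\E_1$, where $\E_i$ consists of $X_i$-valued functions or distributions on $J$, in one of the following two settings.
\begin{itemize}
\item[\textbf{(A)}] The weight $w$ satisfies $\sigma(0,1)<\infty$ and is otherwise arbitrary. We have $s_0,s_1\in[k,k+1]$, and $\E_i$ is $W^{s_i}_p(w;X_i)$ or $H^{s_i}_p(w;X_i)$. We put
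$$r_i=p,\qquad a^i_j=w(0,t_j)^{1/p}\,\delta(t_j)^{k-s_i}.$$
\item[\textbf{(B)}] For each $i$ let $1<p_i<\infty$. Either $\E_i$ is $W^{s_i}_{p_i}(w_i;X_i)$ or $H^{s_i}_{p_i}(w_i;X_i)$, where $s_i\ge0$ and $w_i$ is regular for $p_i$. Or $\E_i$ is $F^{s_i}_{p_i,q_i}(w_i;X_i)$ or $B^{s_i}_{p_i,q_i}(w_i;X_i)$, where $s_i\in\R$, $q_i\in[1,\infty]$ and $w_i\in A_\infty(\R)$. We put $r_i=q_i$ for a Besov space, $r_i=p_i$ otherwise, and
$$a^i_j=2^{j(s_i-k)}\,w_i(0,2^{-j})^{1/p_i}.$$
\end{itemize}
We say that $\E$ \emph{has a trace of order $k$} if $|u^{(k)}(0)|_{X_0+X_1}\lesssim|u|_\E$ for all $u\in\E$ which are of class $C^k$ with values in $X_0+X_1$ on some interval $[0,\eps)$. The spaces $\LL$ and $\T$ are formed with the above data.

\begin{thm}\label{main}
Let $(X_0,X_1)$ be a Banach couple with $X_0\cap X_1\ne\{0\}$, and assume \emph{(A)} or \emph{(B)}. Then $\E$ has a trace of order $k$ if and only if \eqref{C} holds. In this case the following is true.
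\begin{itemize}
\item[\textbf{a)}] For every $u\in\E$ the limit
$$\tr_ku=\lim_{t\to0}M_tu^{(k)}\ \text{ in case \emph{(A)}},\qquad \tr_ku=\lim_{j\to\infty}m_ju^{(k)}\ \text{ in case \emph{(B)}},$$
exists in $X_0+X_1$. It equals $u^{(k)}(0)$ if $u$ is of class $C^k$ near $0$, and it does not depend on the choice of $\kappa$.
\item[\textbf{b)}] We have $\tr_k\E=\T$ and $|x|_\T\sim\inf\{|u|_\E:\tr_ku=x\}$.
\item[\textbf{c)}] The map $\tr_k:\E\to\T$ has a bounded linear right-inverse if and only if $\Sigma:\LL\to\T$ has one.
\item[\textbf{d)}] In case \emph{(B)}, $(\tr_0,\dots,\tr_k)$ maps $\E$ onto the product of the individual trace spaces.
\end{itemize}
\end{thm}

\begin{proof}
We use \eqref{RSA} in case (A), and \eqref{RSB} with a sufficiently large $N$ in case (B). The same operators serve for $\E_0$ and $\E_1$. So Lemmas~\ref{arb}, \ref{regular} and \ref{FB} show that
$$R:\E\to\LL\qquad\text{and}\qquad S:\LL\to\E$$
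are bounded. If $x\in\LL$ is finitely supported, then $Sx$ is a polynomial near $0$ and $(Sx)^{(k)}(0)=\sum_jx_j$. Taking $x_j=\eta_jy$ with a fixed $y\in Y\setminus\{0\}$, we infer from Lemma~\ref{sum} that \eqref{C} is necessary. From now on we assume \eqref{C}, so that $\sum_j(Ru)_j$ converges in $X_0+X_1$.

\step{I} In case (A), the last assertion of Lemma~\ref{arb} gives
$$\sup_{t_{j+1}\le t\le t_j}|(M_t-M_{t_j})u^{(k)}|_{X_0+X_1}\lesssim\min_{i=0,1}\,(a^i_{n(j)})^{-1}\,|u|_\E ,$$
which tends to $0$ by \eqref{C}. The $l$-th partial sum of $Ru$ is $M_{t_l}u^{(k)}$ or $M_{t_{l+1}}u^{(k)}$. Hence the limit in a) exists and equals $\Sigma Ru$. In case (B) the partial sums are the means $m_lu^{(k)}$ themselves. If $\tilde m_j$ is built from a second admissible kernel, then $(m_j-\tilde m_j)u^{(k)}$ has the form \eqref{theta} with another $\vartheta$ having sufficiently many vanishing moments. This sequence therefore belongs to $\LL$ and tends to $0$. The consistency with $u^{(k)}(0)$ is clear in both cases. We have shown a), the sufficiency of \eqref{C}, and the identity $\tr_k=\Sigma R$.

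\step{II} We claim that $\tr_kS=\Sigma$. In case (B) this is contained in \eqref{jet}. In case (A) it holds for finitely supported sequences, and these are dense in $\LL$. The two identities imply b). They also give c): if $U$ is a right-inverse of $\Sigma$, then $SU$ is one of $\tr_k$, and if $U$ is a right-inverse of $\tr_k$, then $RU$ is one of $\Sigma$.

Finally, in case (B) condition \eqref{C} for $k$ implies the same condition for all $l\le k$. Let $S_l$ be the operator $S$ for the order $l$. By \eqref{jet} we have $\tr_{l'}S_l=0$ for $l'\ne l$. Adding up extensions of the individual traces, we obtain d).
\end{proof}

The assumption $\sigma(0,1)<\infty$ in (A) loses nothing. If it fails, let $v_\tau(t)=\sigma(\max\{t,\tau\},1)/\sigma(\tau,1)$ for $t<1$ and $v_\tau(t)=0$ for $t\ge1$. As $\tau\to0$, the functions $\mathcal I^kv_\tau$ tend to $0$ in $W^{k+1}_p(w)$, while their $k$-th derivative equals $1$ near $0$. So none of the spaces in (A) has a trace of order $k$.

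\begin{cor}\label{same}
Let $r_0=r_1=p$ and $a^1\lesssim a^0$. This holds, e.g., for $W$-, $H$- or $F$-spaces with the same weight, the same exponent $p$ and $s_0\ge s_1$. Then $\E$ has a trace of order $k$ if and only if $1/a^0\in\ell_{p'}$. In case \emph{(A)} with $s_0>k$ this is equivalent to \eqref{crit}. The trace space equals $Y$ if $1/a^1\in\ell_{p'}$, and otherwise it is described by Proposition~\ref{Knorm}. If the couple is quasi-linearizable, then $\tr_k$ has a bounded linear right-inverse.
\end{cor}

\begin{proof}
Only the equivalence with \eqref{crit} remains to be shown. Put $s=s_0-k\in(0,1]$ and $\beta=(1-s)(p'-1)$. In the notation of Lemma~\ref{arb} we have $(a^0_j)^{-p'}=\mu_j^{-\beta}\nu_j^s$. The integrand in \eqref{crit} equals $w(0,t)^{-\beta}\sigma(0,t)^{s-1}\sigma(t)$. Up to constants, its integral over $I_j$ lies between $\mu_j^{-\beta}\nu_j^s$ and $\mu_{j+1}^{-\beta}\nu_j^s$, and the latter number is bounded by a multiple of $(a^0_{n(j)})^{-p'}$ due to \eqref{nj}.
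\end{proof}

\begin{rem}
Let $-1<\alpha<\beta<p-1$. Put $w(t)=t^\alpha$ on the intervals $[2^{-j},\frac32\,2^{-j})$ and $w(t)=t^\beta$ elsewhere. This weight is neither doubling nor regular. We have $w(0,t)\sim t^{1+\alpha}$ and $\delta(t)\sim t^{1-(\beta-\alpha)/p}$. So $t_{j+1}\sim t_j$ and $a^i_j\sim\delta(t_j)^{k+\rho-s_i}$, where $\rho=(1+\alpha)/(p+\alpha-\beta)$. In case (A) with $s_0>s_1$, the trace thus exists precisely for $s_0>k+\rho$. If also $s_1<k+\rho$, then $\psi(t)\sim t^\theta$ with $\theta=(s_0-k-\rho)/(s_0-s_1)$, and the trace space is $X_0\cap(X_0,X_1)_{\theta,p}$.
\end{rem}

For power weights, Theorem~\ref{main} and Proposition~\ref{geom} immediately give the full list of trace spaces.

\begin{cor}\label{power}
Assume \emph{(B)} with $w_i(t)=|t|^{\gamma_i}$, $\gamma_i>-1$ and $1<r_i<\infty$. Put $\xi_i=s_i-k-(1+\gamma_i)/p_i$, and number the spaces such that $\xi_0\ge\xi_1$. Then $\E$ has a trace of order $k$ if and only if $\xi_0>0$. Its trace space is the one given in Proposition~\ref{geom}\,a), b) or c), according to the sign of $\xi_1$.
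\end{cor}

In particular, the trace in Theorem~1.1 of \cite{MV14} on Triebel--Lizorkin spaces remains surjective for $\gamma\ge p-1$. Moreover, the target space $(X_0,X_1)_{\theta,p}$ in Theorem~1.1 of \cite{ALV23} becomes optimal for every couple once it is intersected with $X_0$. We next pass from the trace at $t=0$ to an embedding.

\begin{cor}\label{buc}
Let $J=\R_+$, and let $\E_0,\E_1$ be $W$- or $H$-spaces with nondecreasing weights as in \emph{(A)} or \emph{(B)}. If \eqref{C} holds, then $\E\hra BU\!C^k(\overline J;\T)$. If a Banach space $Z\hra X_0+X_1$ can take the place of $\T$ here, then $\T\hra Z$.
\end{cor}

\begin{proof}
We argue with left translations, as in \cite{MS12}. They are contractive on $L_p(w;X)$ since $w$ is nondecreasing, and strongly continuous since $C_c(J;X)$ is dense. Both properties pass to $W^m_p(w;X)$, by interpolation and density to the fractional spaces, and then to $\E$. For $l\le k$ the trace $\tr_l$ maps $\E$ continuously into $\T$. Indeed, in case (B) the trace spaces increase with $l$, and in case (A) with $l<k$ we use the ordinary trace on $W^k_p(w;Y)\supset\E$. Hence $t\mapsto\tr_lu(t+\cdot)$ is bounded and uniformly continuous in $\T$. In $X_0+X_1$ this function is the bounded pointwise limit of convolutions of $u^{(l)}$ with an approximate identity, so it coincides with the distribution $u^{(l)}$. This proves the embedding. The last assertion follows from Theorem~\ref{main}\,b).
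\end{proof}

\begin{rem}
Let $X_0$ and $X_1$ be Bessel potential or Slobodetskii spaces with exponent $p$ and orders $\rho$ and $\rho+\beta$, where $\beta>0$, and let $p_0=p_1=p$ and $\gamma_0=\gamma_1\ge0$. For $\xi_1<0<\xi_0$ the last two corollaries give the embedding of Theorem~4.2 in \cite{MS12}, with $\T=B^{\rho+\theta\beta}_{p,p}$. (Finite intervals are handled there by extension.)

We can also compute the limit case $\xi_1=0<\xi_0$ on the spatial domain $\R^d$. Let $P_n$ be the partial sums of the Littlewood--Paley decomposition in space, and $P_{-1}=0$. The Bernstein and Jackson inequalities show that
$$K(2^{-n\beta},x)\sim|x-P_nx|_{X_0}+2^{-n\beta}|P_nx|_{X_1},$$
so that the couple is quasi-linearizable. They also give $2^{n\beta}|x-P_nx|_{X_0}\lesssim\sum_{i\ge n}2^{(n-i)\beta}|P_ix|_{X_1}$. Proposition~\ref{geom}\,c) then yields
$$|x|_\T^p\sim\sum_{n\ge0}(1+n)^{-p}\,|P_nx|_{X_1}^p .$$
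For $X_1=B^{\rho+\beta}_{p,p}$ this is equivalent to $\sum_n(1+n)^{1-p}2^{n(\rho+\beta)p}|(P_n-P_{n-1})x|_{L_p}^p$. So the trace loses exactly a logarithmic factor of order $1/p'$ against $X_1$.
\end{rem}

\section{Two counterexamples}

We first show that the condition $r_0=r_1$ cannot be dropped from the result on right-inverses in Corollary~\ref{same}. The proposition applies, e.g., to the unweighted space $W^1_{p_0}(X_0)\cap L_{p_1}(X_1)$ with $p_0\ne p_1$. A nonlinear extension for a different intersection with two exponents was recently constructed in \cite{DGS26}.

\begin{prop}\label{nolin}
In the situation of Corollary~\ref{power}, let $\xi_1<0<\xi_0$ and $r_0\ne r_1$. For the Hilbert spaces $X_0=\ell_2$ and $X_1=\ell_2((2^{n(\xi_0-\xi_1)})_n)$, the surjection $\tr_k:\E\to\T$ has no bounded linear right-inverse.
\end{prop}

\begin{proof}
We have $\T=\ell_r((2^{n\xi_0})_n)$ by Theorem~5.6.1 of \cite{BL76}, where $r$ lies strictly between $r_0$ and $r_1$. By Theorem~\ref{main}\,c), a linear right-inverse would give a bounded map $x\mapsto(U_jx)_j$ from $\T$ to $\LL$ with $\sum_jU_jx=x$. Let $c_{jn}$ be the $n$-th coordinate of $U_je_n$, so that $\sum_jc_{jn}=1$. Take a finitely supported $x$. Let $V$ multiply the coordinates in the support of $x$ by signs and delete the other ones. Averaging $VU_jVx$ over all signs, we obtain
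\begin{equation}\label{diag}
\Big|\Big(\sum\nolimits_nc_{jn}x_ne_n\Big)_j\Big|_\LL\lesssim|x|_\T .
\end{equation}
For $x=2^{-n\xi_0}e_n$ this gives $2^{(j-n)\xi_i}|c_{jn}|\lesssim1$ for $i=0,1$, and hence $|c_{jn}|\lesssim2^{-\eps|j-n|}$. So there are $d\in\N$ and $c>0$ such that for every $n$ some $j$ with $|j-n|\le d$ satisfies $|c_{jn}|\ge c$. Now let $x$ be the sum of $2^{-n\xi_0}e_n$ over $m$ different multiples $n$ of $2d+1$. Then \eqref{diag} yields $m^{1/r_0}+m^{1/r_1}\lesssim m^{1/r}$, which is false for large $m$.
\end{proof}

Our last result shows that the restriction on the orders in (A) and the regularity of the weights in (B) cannot both be omitted. The weight constructed below forces the derivative of an efficient cut-off function to be small on a dyadic grid. The second derivatives of the cut-offs for different grids then overlap completely, whereas the derivatives of the $\phi_j$ in Lemma~\ref{arb} have disjoint supports.

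\begin{thm}\label{counter}
Let $1<p<q<\infty$ and $0<s<1$. There are a weight $w$ with $\sigma(0,1)<\infty$, a sequence $\lambda\ge1$ and finitely supported sequences $x^n$ with the following properties. For $r\in\{p,q\}$ denote by $\T^r$ the range of $u\mapsto u(0)$ on
$$W^2_p(w;\ell_r)\cap W^s_p(w;\ell_r(\lambda)),$$
endowed with the quotient norm. Then $K(t,x^n;\ell_p,\ell_p(\lambda))\sim K(t,x^n;\ell_q,\ell_q(\lambda))$ uniformly in $t>0$ and $n$, but
$$|x^n|_{\T^q}\big/|x^n|_{\T^p}\to0\qquad\text{as }n\to\infty.$$
In particular, the trace space of $W^2_p(w;X_0)\cap W^s_p(w;X_1)$ is not given by the general $K$-method of \cite{BK91} for any parameter which is independent of the couple.
\end{thm}

\begin{proof}
The trace exists since $\sigma(0,1)<\infty$. All implicit constants below depend only on $p$, $q$ and $s$.

\step{I} \emph{The weight.} For $n\ge1$ and a length $L=L_n\le1$ to be chosen, we put
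$$\eps=2^{-n-1},\qquad h=\eps^{-4p/s},\qquad\eta=L^{s(p-1)},\qquad \alpha=(\eta L)^{1/p}L^{-2},\qquad\beta=(\eta L\eps h)^{1/p}L^{-s}\eps^{1-s},$$
and we attach the index $n$ to these numbers when necessary. Let $G_j=2^{-j}\Z\cap[0,1]$, and let $l(g)$ be the least $j\ge0$ with $g\in G_j$. The interval $[0,1+\eps]$ consists of the intervals $Q_g=[g,g+\eps]$, $g\in G_n$, and of gaps of length $\eps$ between them. Define
$$\omega=1\ \text{ on the gaps},\qquad\omega=h\,2^{-(p+1)l(g)}\ \text{ on }Q_g\text{ for }g\ne1,\qquad\omega=hL^{-sp}\ \text{ on }Q_1 .$$
Then $\omega\ge1$, and $\omega\le h$ on $(0,1)$. We place these blocks next to each other. With $c_n=\sum_{m>n}(1+\eps_m)L_m$ and $c=c_n$, we set
$$w(c+Ly)=\eta\,\omega(y),\qquad0<y<1+\eps,$$
and $w=1$ on $(c_0,T)$. The integrals of $w$ and $\sigma$ over the $n$-th block are at most $C_nL_n^{1-s}$, with $C_n$ independent of all lengths. We can thus choose $L_1,L_2,\dots$ successively so small that $c_0\le1$ and, for every $n$,
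\begin{equation}\label{choice}
Lh^{1/p}\le1,\qquad w(0,c)\le\eta L,\qquad\sigma(0,c)^{1/p'}\le(2^n\alpha)^{-1}.
\end{equation}

\step{II} \emph{A lower bound.} We claim that every scalar $u\in W^2_p(w)$ satisfies
\begin{equation}\label{lower}
|u(0)|\lesssim(2^j\alpha)^{-1}|u|_{W^2_p(w)}+2^j\beta^{-1}|u|_{W^s_p(w)},\qquad0\le j\le n .
\end{equation}
Put $U(y)=u(c+Ly)$. We have
$$|u(0)|\le\int_0^c|u'|\D t+\frac1\eps\int_{Q_1}|U|\D y+\int_0^{1+\eps}|U'|\D y .$$
By H\"older's inequality and \eqref{choice}, the first term is at most $(2^n\alpha)^{-1}|u'|_{L_p(w)}$. The second one is at most $(\eta L\eps hL^{-sp})^{-1/p}|u|_{L_p(w)}\le\beta^{-1}|u|_{L_p(w)}$.

For the third term, fix $0\le\zeta\in C_c^\infty(0,1)$ with integral one and put $D_gu=\int\zeta(y)U'(g+\eps y)\D y$. The intervals $[g,g+2^{-j}]\cap[0,1+\eps]$, $g\in G_j$, cover $[0,1+\eps]$ without overlap and contain $Q_g$. Comparing $U'$ with $D_gu$ on each of them, we get
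\begin{equation}\label{grid}
\int_0^{1+\eps}|U'|\D y\le2^{-j}\sum_{g\in G_j}|D_gu|+2^{-j}\int_0^{1+\eps}|U''|\D y .
\end{equation}
As $\omega\ge1$, the last integral is bounded by a multiple of $\alpha^{-1}|u''|_{L_p(w)}$. For $g\in G_j$ we have $\omega\ge h2^{-(p+1)j}$ on $Q_g$. Put $\Gamma=(\eta L\eps h)^{-1/p}2^{j+j/p}$. H\"older's inequality shows that the map $u\mapsto(D_gu)_{g\in G_j}\in\ell_p$ has norm $\lesssim\Gamma L$ on $W^1_p(w)$. After an integration by parts it gives the bound $\Gamma/\eps$ on $L_p(w)$. By interpolation, the norm on $W^s_p(w)$ is $\lesssim\Gamma L^s\eps^{s-1}=2^{j+j/p}\beta^{-1}$. Since $G_j$ has $2^j+1$ elements, the first term on the right of \eqref{grid} is $\lesssim2^j\beta^{-1}|u|_{W^s_p(w)}$. This proves \eqref{lower}.

\step{III} \emph{Cut-off functions.} Let $\chi:[0,1+\eps]\to[0,1]$ be equal to $g$ on $Q_g$ and affine with slope $2$ on the gaps. Then $|\chi(y)-y|\le\eps$. For $0\le j\le n$ define
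$$v_j(y)=\gamma_j2^j\operatorname{dist}(\chi(y),G_j)\quad\text{on }[0,1+\eps],\qquad v_j=0\quad\text{elsewhere},$$
where $\gamma_j$ is chosen such that $\int v_j=1$. The gaps alone contribute $\gamma_j/8$ to this integral, so that $\gamma_j\le8$. Thus $v_j$ is Lipschitz, $0\le v_j\le4$ and $|v_j'|\le2^{j+4}$. Moreover, $v_j'$ vanishes off the gaps and $v_j$ vanishes on $Q_g$ for $g\in G_j$. We set
$$f_j(y)=\int_y^\infty v_j\D z,\qquad\Phi_j(c+Ly)=f_j(y).$$
Then $\Phi_j=1$ on $[0,c]$ and $\Phi_j=0$ beyond $c+L$. Observe that $w(0,c+L)\le2\eta Lh$, and that the gaps of the block have $w$-measure $\eta L/2$. Together with $Lh^{1/p}\le1$ this yields a function $F$, independent of $j$, such that
\begin{equation}\label{major}
|\Phi_j|+|\Phi_j'|+|\Phi_j''|\le2^jF,\qquad|F|_{L_p(w)}\lesssim\alpha .
\end{equation}
We further claim that
\begin{equation}\label{upper}
|\Phi_j|_{W^s_p(w)}\lesssim2^{-j}\beta .
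\end{equation}
Let $\Psi_j(c+Ly)=f_j(\chi(y))$ on the block and $\Psi_j=\Phi_j$ elsewhere. This function is bounded by $1$ and vanishes beyond $c+L$. Its derivative is bounded by $8/L$ and vanishes off the gaps. Hence its norms in $L_p(w)$ and $W^1_p(w)$ are $\lesssim(\eta Lh)^{1/p}$ and $\lesssim(\eta L)^{1/p}L^{-1}$. The interpolation inequality gives
$$|\Psi_j|_{W^s_p(w)}\lesssim(\eta L)^{1/p}L^{-s}h^{(1-s)/p}=\beta\,\eps^{3+s-1/p}\le2^{-n}\beta .$$
The difference $\Phi_j-\Psi_j$ is bounded by $4\eps$, and its derivative by $12/L$. It vanishes outside the block and on $c+LQ_g$ for $g\in G_j$. The rest of the block has $w$-measure at most
$$\eta L\Big(1+\eps h\sum_{l>j}2^l\,2^{-(p+1)l}\Big)\lesssim\eta L\eps h\,2^{-jp},$$
where we used $\eps h\ge2^{np}$. Therefore $|\Phi_j-\Psi_j|_{W^s_p(w)}\lesssim(\eta L\eps h)^{1/p}2^{-j}\eps^{1-s}L^{-s}=2^{-j}\beta$, and \eqref{upper} follows.

\step{IV} \emph{The couples.} We index our sequences by the pairs $(n,j)$ with $0\le j\le n$, and we put
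$$\lambda_{n,j}=4^j\alpha_n/\beta_n,\qquad x^n=\sum_{j=0}^m(2^j\alpha_n)^{-1}e_{n,j},\qquad m=\lfloor n/2\rfloor .$$
By \eqref{choice} we have $\lambda\ge1$. The $K$-functional of $x^n$ in $(\ell_r,\ell_r(\lambda))$ is comparable to the $\ell_r$-norm of the sequence $\min\{2^{-j}/\alpha,\;2^jt/\beta\}$, $0\le j\le m$. This sequence first increases and then decreases geometrically. Its norm is thus comparable to its maximum, for both values of $r$.

Let $r=p$ and $u(0)=x^n$. By \eqref{lower}, the coordinates of $u$ satisfy
$$1\lesssim|u_{n,j}|_{W^2_p(w)}+\lambda_{n,j}|u_{n,j}|_{W^s_p(w)},\qquad0\le j\le m.$$
The spaces $W^2_p(w;\cdot)$ and $W^s_p(w;\cdot)$ commute with $\ell_p$-sums. It follows that $|x^n|_{\T^p}\gtrsim(m+1)^{1/p}$.

Let $r=q$. For an integer $d\in[0,m]$ consider $u=\sum_{j\le m}(2^j\alpha)^{-1}\Phi_{j+d}\,e_{n,j}$, which has the trace $x^n$. The pointwise bound \eqref{major} gives $|u|_{W^2_p(w;\ell_q)}\lesssim2^d(m+1)^{1/q}$. From \eqref{upper} and $\ell_p\hra\ell_q$ we obtain $|u|_{W^s_p(w;\ell_q(\lambda))}\lesssim2^{-d}(m+1)^{1/p}$. Choosing $4^d\sim(m+1)^{1/p-1/q}$, we arrive at
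$$|x^n|_{\T^q}\lesssim(m+1)^{\frac12(\frac1p+\frac1q)}\lesssim(m+1)^{-\frac12(\frac1p-\frac1q)}\,|x^n|_{\T^p}.$$
If one $K$-method described both trace spaces, then the two norms of $x^n$ would be uniformly comparable by the closed graph theorem. This proves the last assertion.
\end{proof}

We do not determine the trace space when the weight is not regular and the two orders do not lie in a common interval $[k,k+1]$. Theorem~\ref{counter} shows that this requires more than real interpolation in general. It does not decide whether real interpolation suffices in the special case $s_1=0$, $s_0>1$.

\end{document}
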